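\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\tT}{\tilde T}

\title{Finite-Sample Confidence Bands for Individual Survival Curves\\ without a Censoring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct confidence bands that contain the true survival curve of every patient at every time. They use right-censored data and a black-box model that only has to rank patients correctly at each horizon. Coverage holds in finite samples under conditionally independent censoring of unknown form, with no censoring model, smoothness or positivity. When censoring hazards are bounded, the expected width obeys a local oracle inequality that cannot be improved by more than a constant and a $\sqrt{\log n}$ factor, even with uncensored data. The main tool is a one-sided version of Kaplan--Meier redistribution that gives an exact exponential supermartingale for heterogeneous patients. It also yields screening rules that control the false discovery proportion simultaneously over horizons and levels, at a near root-$n$ cost, and a finite-sample doubly robust variant. Lower bounds show that the assumptions cannot simply be dropped.
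\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A survival model turns a patient's covariates into a curve, which gives the probability of remaining event-free beyond each future time. A clinician who sees a band around that curve will want it to contain the patient's true curve. She will also want to inspect the band before deciding which horizon and which risk threshold to act on.

\citet{sesia2025bands} proposed conformal survival bands as a step toward this goal, and were explicit about three restrictions. Their bands calibrate the average outcome of a flagged group and do not cover individual curves. The guarantee is asymptotic and needs a consistent model of the censoring mechanism. Finally, the horizon and threshold must be fixed in advance. They left finite-sample and simultaneous inference open, and expected it to be considerably more conservative.

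Some assumption is needed to cover individual curves, even without censoring \citep{barber2020}. For binary outcomes, it is enough that the model orders patients correctly \citep{dimitriadis2023}. One can then pool patients with similar scores and use their average outcome. Censoring breaks this argument. If dropout depends on covariates, the Kaplan--Meier estimate of a pool can converge to a value outside the range of its members' survival probabilities \citep{bladt2026}. This paper shows how to restore the argument exactly.

\subsection{Preview of the Contributions}

The Kaplan--Meier estimator shares the weight of a censored patient equally among all patients still at risk. We pass it only to a few neighbors on one side of that patient in the model's current ranking. Moving weight up the ranking gives a lower confidence bound, and moving it down gives an upper bound. Both are valid whatever the censoring distributions are (Proposition~\ref{prop:key}). This has four consequences.
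\begin{itemize}
\item \emph{Coverage of the true curves.} With probability $1-\delta$, the bands contain the survival probability of every patient at every time (Theorem~\ref{thm:cover}). The curves may be discontinuous and may cross.
\item \emph{Censoring costs a constant factor.} With bounded censoring hazards, the width at each patient satisfies the same local bound as an uncensored monotone band, up to a constant (Theorem~\ref{thm:width}). The average width is of order $(\log n/n)^{1/3}$.
\item \emph{Simultaneous screening.} The false discovery proportion in a cohort of $m$ new patients is controlled over horizons and levels at once, with a margin of order $n^{-1/2}+m^{-1/2}$ up to a logarithm (Theorem~\ref{thm:screen}). A variant for low-risk screening is valid if \emph{either} the survival model \emph{or} a censoring model ranks correctly (Theorem~\ref{thm:dr}).
\item \emph{Matching limits.} The width bound is optimal up to a constant and a $\sqrt{\log n}$ factor. Valid bands cannot be guaranteed to shrink if the ranking is known only at the target horizon, or if the hazard bound is replaced by positivity (Theorem~\ref{thm:lower}).
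\end{itemize}

\subsection{Related Work}

Conformal methods for censored outcomes give predictive guarantees \citep{candes2023,farina2025}. For screening, \citet{sesia2025bands,sesia2025selection} combine the conformal selection of \citet{jin2023} with estimated censoring weights. Their guarantees depend on the accuracy of those weights. \citet{song2026} bound false discovery proportions simultaneously over score cutoffs, for uncensored data. \citet{hultberg2026} obtain finite-sample bands for an average survival curve when the censoring law is known.

The outer construction of our bands, which optimizes over intervals of the ranking, comes from monotone regression \citep{dumbgen2003,yang2019,dimitriadis2023}. The local benchmark for their width is in the spirit of \citet{cai2013}. Under censoring, the closest work is \citet{bladt2026}. They identify the failure of pooling and give consistent point estimators for stochastically ordered curves, with rates under H\"older smoothness. \citet{jain2026} recalibrate deep Cox models by isotonic regression of censoring-adjusted outcomes, with asymptotic guarantees. We know of no earlier finite-sample band for conditional survival curves under an ordering assumption and unknown covariate-dependent censoring.

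Redistribution of censored weight is due to \citet{efron1967}. \citet{malani1995} and \citet{hsu2009} reduce bias by restricting it to patients with similar markers or risk scores. The new idea here is that a \emph{one-sided} choice of neighbors gives the remaining bias a known sign, so that it never has to be estimated. The concentration step uses standard tools \citep{hoeffding1963,howard2021}, and two of the lower bounds follow the hidden-subgroup argument of \citet{robins1997}.

\section{Methods}

\subsection{Problem Setup and Assumptions}

There are $n\ge2$ calibration patients, with covariates $X_i$, survival times $T_i>0$ and censoring times $C_i\in(0,\infty]$. We observe $X_i$, $\tT_i=\min(T_i,C_i)$ and $\I{T_i\le C_i}$. There may also be $m$ test patients, of whom only the covariates $X_{n+1},\dots,X_{n+m}$ are observed. Write $S(t\mid x)=\P(T>t\mid X=x)$ and $S_i(t)=S(t\mid X_i)$. Unless i.i.d.\ sampling is mentioned, probabilities are conditional on all covariates.

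A black-box model trained on independent data supplies a measurable score $f(t,x)$, such as its predicted survival probability. We treat $f$ as fixed. Coverage requires two assumptions.
\begin{enumerate}[label=\textit{(A\arabic*)}]
\item The times $T_1,\dots,T_{n+m},C_1,\dots,C_n$ are mutually independent given the covariates, and $T_i$ has survival function $S_i$.
\item The model ranks correctly: $f(t,x)\le f(t,x')$ implies $S(t\mid x)\le S(t\mid x')$, for all $t,x,x'$.
\end{enumerate}
The laws of the $C_i$ are arbitrary and may differ for every patient. Assumption (A2) holds for a correct model, and continues to hold after an arbitrary strictly increasing distortion of its predictions at each horizon. It does not require the hazards to be ordered.

Let $\prec_t$ order the calibration patients by increasing $f(t,X_i)$, with ties broken by index. Fix a grid of $K$ horizons. We call $t$ \emph{listed} if $f(t,\cdot)$ orders covariate values in the same way as it does at some grid horizon. If the score does not change with time, as in a Cox model, then $K=1$ and every $t$ is listed. Statements about $\log n$ factors assume that $K/\delta$ is at most polynomial in $n$.

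\subsection{Preliminaries: Review of Monotone Bands without Censoring}

Consider a pool $I$ of patients whose scores at time $t$ are at most $f(t,x)$. By (A2), $\max_{i\in I}S_i(t)\le S(t\mid x)$. Without censoring, the fraction of survivors in $I$, minus a Hoeffding margin, is a lower confidence bound for this maximum. Pools above $x$ give upper bounds in the same way, and a union bound lets one use the best pool on each side.

The following version of an example of \citet{bladt2026} shows why the Kaplan--Meier estimate cannot replace the fraction of survivors. Patients of type~I have $T$ uniform on $\{1/2,4\}$ and $C=5$. Patients of type~II have $T$ uniform on $\{5/2,4\}$. Their censoring time is uniform on $(1,2)$ with probability $1/2$, and equals $5$ otherwise. The two curves are ordered at all times, and both equal $1/2$ at $t=3$. Yet in an even mixture of the two types, the Kaplan--Meier estimate at $t=3$ converges to $9/16$.

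\subsection{One-Sided Redistribution under Right-Censoring}

Set $r=\max\{2,\lceil\log n\rceil\}$. For a pool $I$, give each member weight one and visit the observed censoring times in increasing order. A patient $i$ censored at time $c$ splits her weight into $r$ equal shares. The eligible recipients are the patients $j\in I$ with $\tT_j>c$.
\begin{itemize}
\item In the \emph{lower sweep}, one share goes to each of the $r$ nearest eligible patients \emph{above} $i$ in $\prec_c$. Shares left without a recipient are discarded.
\item In the \emph{upper sweep}, one share goes to each of the $r$ nearest eligible patients \emph{below} $i$ in $\prec_c$. Shares left without a recipient are credited as survivors.
\end{itemize}
Let $W_i(t)$ be one plus the total weight received by patient $i$ up to and including time $t$. It stays constant once she leaves the study. Let $B(t)$ be the total weight credited by time $t$, which is zero in the lower sweep. For a parameter $\gamma>0$, define
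\begin{equation}\label{eq:NQ}
N_I(t)=B(t)+\sum_{i\in I}W_i(t)\I{\tT_i>t},\qquad Q_I(t)=\sum_{i\in I}W_i(t)^2,\qquad R_I(t)=1+\sqrt{\gamma Q_I(t)}.
\end{equation}
Superscripts $-$ and $+$ indicate the lower and upper sweeps. No weight is created, so $0\le N_I\le|I|$ and $1\le W_i\le|I|$.

It may seem backward to obtain a lower bound by passing weight to patients who look healthier. Suppose we are testing whether $S_i(t)\le s$ for all $i\in I$. Under this hypothesis, a patient alive at time $c$ survives past $t$ with probability at most $s/S_i(c)$. That bound \emph{decreases} as $S_i(c)$ increases. An upward transfer can therefore only lower the resulting bound on the expected surviving weight.

For disjoint pools $I_1,\dots,I_J$, run the sweeps separately. Let $N^\pm$ and $Q^\pm$ be the sums over pools, let $R^\pm=1+\sqrt{\gamma Q^\pm}$, and put
\[
\overline\mu(t)=\sum_{b=1}^J|I_b|\max_{i\in I_b}S_i(t),\qquad \underline\mu(t)=\sum_{b=1}^J|I_b|\min_{i\in I_b}S_i(t).
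\]

\begin{proposition}\label{prop:key}
Assume (A1) and (A2). Let the disjoint pools depend only on the covariates and have total size at most $n$. For any $\gamma>0$, with probability at least $1-10n^2e^{-\gamma}$,
\[
N^-(t)-R^-(t)\le\overline\mu(t)\quad\text{and}\quad N^+(t)+R^+(t)\ge\underline\mu(t)\qquad\text{for all }t\ge0 .
\]
\end{proposition}

All proofs are in Appendix~\ref{app:proofs}.

\subsection{Confidence Bands for Individual Survival Curves}

Proposition~\ref{prop:key} provides exactly the one-sided pooled bounds that the uncensored construction needs. Algorithm~\ref{alg} assembles them into a band. It fits no model and has no bandwidth, and a single pair of sweeps per pool serves all horizons.

\begin{algorithm}[ht]
\caption{Construction of Survival Confidence Bands}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Calibration data, score $f$, grid of $K$ horizons, level $\delta\in(0,1)$.
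\STATE Set $\gamma=\log(10Kn^4/\delta)$.
\STATE Let $\mathcal I$ consist of all nonempty sets of patients that are consecutive in $\prec_u$ for some grid horizon $u$.
\STATE For each $I\in\mathcal I$, run both sweeps and set $L_I=(N_I^--R_I^-)/|I|$ and $U_I=(N_I^++R_I^+)/|I|$.
\STATE Let $L(t\mid x)$ be the largest of $0$ and all $L_I(t)$ such that $\max_{i\in I}f(t,X_i)\le f(t,x)$.
\STATE Let $U(t\mid x)$ be the smallest of $1$ and all $U_I(t)$ such that $\min_{i\in I}f(t,X_i)\ge f(t,x)$.
\ENSURE The band $[L(t\mid x),U(t\mid x)]$ for every $t$ and $x$.
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical Guarantees for the Bands}

\begin{theorem}\label{thm:cover}
Under (A1) and (A2), for every $n\ge2$,
\[
\P\big[L(t\mid x)\le S(t\mid x)\le U(t\mid x)\text{ for all }t\ge0\text{ and all }x\big]\ge1-\delta .
\]
\end{theorem}

On this event, every patient with $L(t\mid x)\ge p$ truly has survival probability at least $p$. This remains so if $t$ and $p$ are chosen separately for each patient after seeing the data.

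No method can be informative if all patients are censored at once, so the width bound at a horizon $t$ needs a further assumption.
\begin{enumerate}[label=\textit{(A\arabic*)},start=3]
\item On $[0,t]$, each $C_i$ has a hazard rate bounded by a common function $h$, and $\kappa=\int_0^th(u)\,du<\infty$.
\end{enumerate}
The algorithm does not use $h$ or $\kappa$, and the censoring hazards may vary arbitrarily with the covariates. Write $c_\kappa=2+(1+\kappa)e^{1+4\kappa}$.

Let $s_1\le\dots\le s_n$ be the values $S_i(t)$ in the order $\prec_t$, with $s_k=0$ for $k\le0$ and $s_k=1$ for $k>n$. Given $x$, let $j\in\{0,\dots,n\}$ be any position such that the first $j$ patients have scores at most $f(t,x)$ and the others have scores at least $f(t,x)$. Define the error
\[
\mathrm{err}(t,x)=\big(U(t\mid x)-S(t\mid x)\big)_++\big(S(t\mid x)-L(t\mid x)\big)_+ ,
\]
which is at least the width of the band.

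\begin{theorem}\label{thm:width}
Assume (A1)--(A3) and let $t$ be listed. For every $x$,
\begin{equation}\label{eq:local}
\E\,\mathrm{err}(t,x)\le\inf_{\ell\ge1}\Big\{s_{j+\ell}-s_{j-\ell+1}+2c_\kappa\sqrt{\gamma/\ell}\Big\}.
\end{equation}
Consequently, $n^{-1}\sum_{i=1}^n\E\,\mathrm{err}(t,X_i)\le(2c_\kappa+4)(\gamma/n)^{1/3}$.
\end{theorem}

The bound \eqref{eq:local} involves the true probabilities only at the horizon $t$ and near the patient $x$. Errors at earlier times do not accumulate, however often the ranking changes. The band also adapts to local regularity. Away from the ends of the ranking, its width is of order $(\gamma/n)^{\beta/(2\beta+1)}$ where $s_k$ is $\beta$-H\"older in $k/n$, with $\beta\le1$. It is of order $(\gamma/n)^{1/2}$ where $s_k$ is constant.

Errors in the ranking can be allowed for through a sensitivity parameter $\rho\ge0$. Let $F_I^\pm(t)$ be the total weight given away by censored patients up to time $t$ in each sweep.

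\begin{proposition}\label{prop:approx}
Assume (A1), and suppose only that $f(t,x)\le f(t,x')$ implies $S(t\mid x)\le e^\rho S(t\mid x')$. Then Theorem~\ref{thm:cover} holds after adding $\rho\{|I|+F_I^\pm(t)\}$ to $R_I^\pm(t)$.
\end{proposition}

\subsection{Simultaneous Screening of High- or Low-Risk Individuals}

Guarantees for a flagged group can be sharper than those for an individual. For a listed $t$, call $A=\{x:a\le f(t,x)\le a'\}$ a \emph{score interval} if $a\le a'$ are scores of test patients. Let $m_A$ be the number of test patients in $A$, and let $Z(t,A)$ be the number of these who survive past $t$.

Split the calibration patients in $A$ into consecutive pools along $\prec_t$, each of size $k=\lceil\sqrt{nr}\rceil$ except possibly the last. Compute $N^\pm$ and $R^\pm$ for these pools, with $\gamma'=\log\{20K(n+m)^4/\delta\}$ in place of $\gamma$. Let $D_t$ be the largest absolute difference, over all real intervals, between the fractions of calibration and test scores $f(t,X_i)$ in the interval. Define
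\[
Z^\pm(t,A)=\frac mn\big\{N^\pm(t)\pm R^\pm(t)\pm k\big\}\pm mD_t\pm\big(1+\sqrt{\gamma'm}\big).
\]

\begin{theorem}\label{thm:screen}
Under (A1) and (A2), with probability at least $1-\delta$,
\[
Z^-(t,A)\le Z(t,A)\le Z^+(t,A)\quad\text{for all listed $t$ and all score intervals }A.
\]
If (A3) also holds at $t$, then for each score interval $A$,
\[
\frac1m\E\big[(Z^+-Z)_++(Z-Z^-)_+\big]\le\varepsilon:=4c_\kappa\sqrt{\gamma'/n}+5\sqrt{\gamma'/m}+2D_t .
\]
\end{theorem}

For i.i.d.\ covariates, $\E D_t=O(n^{-1/2}+m^{-1/2})$ by the Dvoretzky--Kiefer--Wolfowitz inequality. To screen for low risk at $(t,p)$, flag the largest group $A$ of top-scoring patients with $Z^-(t,A)\ge pm_A$. To screen for high risk, flag the largest group of bottom-scoring patients with $Z^+(t,A)\le pm_A$. With probability $1-\delta$, the realized false discovery proportions are at most $1-p$ and $p$, respectively, for all listed $t$ and all $p$ at once.

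Little power is lost. By (A2), top-scoring groups are also the ones an oracle would choose. Suppose such a group satisfies $\E Z(t,A)\ge pm_A+\eta m$ for some $\eta>0$. Since $\E|Z-\E Z|\le\sqrt m$, Markov's inequality shows that all its members are flagged with probability at least $1-(\varepsilon+m^{-1/2})/\eta$.

\subsection{Extension: Double Robustness from Rankings Alone}

The setting of \citet{sesia2025bands} places no assumption on the survival model. It can be handled by exchanging the roles of $T$ and $C$. Suppose that calibration and test patients are i.i.d., with $\P(T=C)=0$, and let $G(t\mid x)=\P(C>t\mid X=x)$. Given a censoring score $g(t,x)$, let $U^C$ be the upper band for $G$ from Algorithm~\ref{alg}, with deaths treated as censoring.

Fix a cap $w\ge1$ and a finite menu $\mathcal P$ of pairs $(t,A)$, where $A$ is now any measurable set. Put $\xi=w/\sqrt n+1/\sqrt m$, $\zeta=\{\log(|\mathcal P|/\delta)/2\}^{1/2}$, and
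\[
Z^C(t,A)=\frac mn\sum_{i=1}^n\I{X_i\in A,\ \tT_i>t}\min\Big\{w,\frac1{U^C(t\mid X_i)}\Big\}-m\xi\zeta .
\]

\begin{theorem}\label{thm:dr}
Assume (A1), and that (A2) holds for $(g,G)$ in place of $(f,S)$. With probability at least $1-3\delta$, we have $Z(t,A)\ge Z^C(t,A)$ for all $(t,A)\in\mathcal P$. If also $t$ is listed for $g$, $G(t\mid X)\ge1/w$, and the survival times satisfy the hazard bound in (A3), then
\[
\E(Z-Z^C)_+/m\le w^2(2c_\kappa+4)(\gamma/n)^{1/3}+\xi(1+\zeta).
\]
\end{theorem}

Take a menu of sets $\{x:f(t,x)\ge a\}$ at listed horizons. The test patients in such a set, if any, are those of a score interval, so both $Z^-$ and $Z^C$ are available. Low-risk screening based on $\min(Z^-,Z^C)$ is then valid in finite samples if either model ranks correctly. Neither model has to be consistent.

\section{Lower Bounds}

In this section the score does not depend on time. An interval $[L,U]$ for $S(t\mid x)$ is \emph{honest} over a class of distributions if it covers with probability at least $1-\delta$ under each of them. This asks for coverage at a single point only.

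\begin{theorem}\label{thm:lower}
Let $\delta<1/4$.
\begin{enumerate}[label=(\alph*)]
\item Fix $t>0$ and points $x,X_1,\dots,X_n$ with distinct scores. Let $\sigma$ be any nondecreasing function of the score with values in $[1/4,3/4]$. There is an uncensored model satisfying (A2), with $S(t\mid\cdot)=\sigma$, under which every interval that is honest over uncensored models satisfying (A2) has
\[
\E(U-L)_+\ge\frac{7/8-2\delta}{32}\,\Omega,\qquad\Omega=\inf_{\ell\ge1}\big\{s_{j+\ell}-s_{j-\ell+1}+\ell^{-1/2}\big\}.
\]
\end{enumerate}
For the next two parts, take i.i.d.\ patients satisfying (A1), with $X$ uniform on $[0,1)$, $f(u,x)=x$ and $t=3$. Probabilities are unconditional.
\begin{enumerate}[label=(\alph*),start=2]
\item Consider the class in which (A3) holds with $\kappa=1$, but (A2) is required only at time $t$. For every $n$, any honest interval has worst-case expected length at least $(1-2\delta)/16$.
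\item Consider the class in which (A2) holds at all times, but (A3) is replaced by $\P(C>t\mid X)\ge1/2$. For every $n$, any honest interval has worst-case expected length at least $(1-2\delta)/6$.
\end{enumerate}
\end{theorem}

The right side of \eqref{eq:local} is at most $2c_\kappa\sqrt\gamma\,\Omega$. By part (a), no bound that depends only on the profile $S(t\mid\cdot)$ can improve on it by more than a factor of order $c_\kappa\sqrt\gamma$, at any profile in this range. Parts (b) and (c) explain why the method consults the ranking at earlier times, and why the width bound needs more than positivity.

\section{Discussion}

Under a correct ranking, unknown covariate-dependent censoring is no obstacle to finite-sample simultaneous inference about individual survival curves. With bounded censoring hazards, it changes the width bound only by a constant factor.

The ranking assumption is a real restriction, and the bands are not distribution-free. Proposition~\ref{prop:approx} quantifies sensitivity to it, and Theorem~\ref{thm:dr} moves it to the censoring model. The results are theoretical. Constants have not been optimized, $c_\kappa$ grows exponentially with $\kappa$, and we have not evaluated the method on data. The width bounds exclude atoms in the censoring law on $[0,t]$, although coverage does not.

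Two questions remain open. One is whether the rate $n^{-1/3}$ in Theorem~\ref{thm:dr} can be improved to $n^{-1/2}$ while keeping finite-sample validity. The other is whether sharing weight among more neighbors can attain sharp asymptotic constants.

\begin{thebibliography}{99}\small
\bibitem[Andersen et~al.(1993)]{andersen1993} P.~K. Andersen, \O.~Borgan, R.~D. Gill and N.~Keiding. \emph{Statistical Models Based on Counting Processes}. Springer, 1993.
\bibitem[Barber(2020)]{barber2020} R.~F. Barber. Is distribution-free inference possible for binary regression? \emph{Electron. J. Stat.}, 14, 2020.
\bibitem[Bladt et~al.(2026)]{bladt2026} M.~Bladt, A.~Henzi, B.~van den Heuvel and J.~Ziegel. Survival isotonic distributional regression. arXiv:2608.02914, 2026.
\bibitem[Cai et~al.(2013)]{cai2013} T.~T. Cai, M.~G. Low and Y.~Xia. Adaptive confidence intervals for regression functions under shape constraints. \emph{Ann. Statist.}, 41, 2013.
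\bibitem[Cand\`es et~al.(2023)]{candes2023} E.~Cand\`es, L.~Lei and Z.~Ren. Conformalized survival analysis. \emph{J. R. Stat. Soc. B}, 85, 2023.
\bibitem[Dimitriadis et~al.(2023)]{dimitriadis2023} T.~Dimitriadis, L.~D\"umbgen, A.~Henzi, M.~Puke and J.~Ziegel. Honest calibration assessment for binary outcome predictions. \emph{Biometrika}, 110, 2023.
\bibitem[D\"umbgen(2003)]{dumbgen2003} L.~D\"umbgen. Optimal confidence bands for shape-restricted curves. \emph{Bernoulli}, 9, 2003.
\bibitem[Efron(1967)]{efron1967} B.~Efron. The two sample problem with censored data. \emph{Proc. Fifth Berkeley Symp.}, 4, 1967.
\bibitem[Farina et~al.(2025)]{farina2025} R.~Farina, E.~J. Tchetgen Tchetgen and A.~K. Kuchibhotla. Doubly robust and efficient calibration of prediction sets for censored time-to-event outcomes. Preprint, 2025.
\bibitem[Hoeffding(1963)]{hoeffding1963} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
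\bibitem[Howard et~al.(2021)]{howard2021} S.~R. Howard, A.~Ramdas, J.~McAuliffe and J.~Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.}, 49, 2021.
\bibitem[Hsu and Taylor(2009)]{hsu2009} C.-H. Hsu and J.~M.~G. Taylor. Nonparametric comparison of two survival functions with dependent censoring via nonparametric multiple imputation. \emph{Stat. Med.}, 28, 2009.
\bibitem[Hultberg et~al.(2026)]{hultberg2026} B.~Hultberg, D.~Zachariah and A.~H. Ribeiro. Anytime valid confidence bands for distribution functions. arXiv:2610.36149, 2026.
\bibitem[Jain et~al.(2026)]{jain2026} A.~Jain, K.~Zhang and S.~Bates. Isotonic survival regression: calibrated survival distributions from deep Cox models. arXiv:2605.16571, 2026.
\bibitem[Jin and Cand\`es(2023)]{jin2023} Y.~Jin and E.~Cand\`es. Selection by prediction with conformal p-values. \emph{J. Mach. Learn. Res.}, 24, 2023.
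\bibitem[Malani(1995)]{malani1995} H.~M. Malani. A modification of the redistribution to the right algorithm using disease markers. \emph{Biometrika}, 82, 1995.
\bibitem[Robins and Ritov(1997)]{robins1997} J.~M. Robins and Y.~Ritov. Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.}, 16, 1997.
\bibitem[Sesia and Svetnik(2025a)]{sesia2025bands} M.~Sesia and V.~Svetnik. Conformal survival bands for risk screening under right-censoring. arXiv:2505.04568, 2025.
\bibitem[Sesia and Svetnik(2025b)]{sesia2025selection} M.~Sesia and V.~Svetnik. Distribution-free selection of low-risk oncology patients for survival beyond a time horizon. arXiv:2512.18118, 2025.
\bibitem[Song et~al.(2026)]{song2026} Z.~Song, Y.~Jin and E.~Cand\`es. Everywhere valid bounds on false discovery proportions in conformal inference. arXiv:2605.20726, 2026.
\bibitem[Yang and Barber(2019)]{yang2019} F.~Yang and R.~F. Barber. Contraction and uniform convergence of isotonic regression. \emph{Electron. J. Stat.}, 13, 2019.
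\end{thebibliography}

\appendix
\section{Mathematical Proofs}\label{app:proofs}

\subsection{Proofs of Propositions~\ref{prop:key} and~\ref{prop:approx}}

We use Ville's inequality: a nonnegative right-continuous supermartingale $M$ with deterministic $M(0)$ satisfies $\P[\sup_uM(u)\ge e^\gamma M(0)]\le e^{-\gamma}$, provided $M(0)>0$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The case of no pools is trivial. Condition on all the $C_i$, including the unobserved ones. By (A1), the $T_i$ remain independent with survival functions $S_i$. Let $\mathcal F_u$ be generated by the indicators $\I{T_i\le v}$ for all $i$ and $v\le u$. Both sweeps are adapted to this filtration. The value of $r$ plays no role in this proof.

\paragraph{Step 1: Individual supermartingales.}
Fix numbers $\theta_b\in[0,1]$, one for each pool. For $i\in I_b$, set
\begin{equation}\label{eq:V}
V_i(u)=\begin{cases}1,&S_i(u)\le\theta_b,\\ \theta_b/S_i(u),&S_i(u)>\theta_b,\end{cases}\qquad Y_i(u)=\I{T_i>u}V_i(u).
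\end{equation}
Then $Y_i(0)=\theta_b$ and $S_iV_i=\min(S_i,\theta_b)$. For $u<v$ with $S_i(u)>0$,
\begin{equation}\label{eq:Y}
\E[Y_i(v)\mid\mathcal F_u]=\I{T_i>u}\frac{\min\{S_i(v),\theta_b\}}{S_i(u)}\le Y_i(u),
\end{equation}
with equality if $S_i(v)\ge\theta_b$. If $S_i(u)=0$, then $Y_i(u)=Y_i(v)=0$ almost surely. By (A2), within each pool, $V_i(u)$ is nonincreasing along $\prec_u$.

\paragraph{Step 2: An exponential supermartingale.}
For $y\in[0,1]$, let $H(a,y)=\log(1-y+ye^a)$. We have $H(0,y)=0$, $\partial_aH(0,y)=y$ and $0\le\partial_a^2H\le1/4$. Hence $H(a,y)-ay-a^2/8$ is concave in $a$, with its maximum at zero. It follows that, whenever $aa'\ge0$,
\begin{equation}\label{eq:H}
H(a,y)\ge ay,\qquad H(a+a',y)-H(a,y)\le a'y+\frac{(a+a')^2-a^2}8 .
\end{equation}
Take $\lambda>0$ for the lower sweep and $\lambda<0$ for the upper sweep. With $B$ summed over pools, define
\[
\log M(u)=\lambda B(u)-\frac{\lambda^2}8Q(u)+\sum_{i:\,\tT_i>u}H\big(\lambda W_i(u),V_i(u)\big),
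\]
where the sum is over members of the pools. The process $M$ is right-continuous. By \eqref{eq:H} with $a=0$,
\begin{equation}\label{eq:M0}
\log M(0)\le\lambda\sum_b|I_b|\theta_b .
\end{equation}
We claim that $M$ is a supermartingale on $[0,\infty)$ for the lower sweep. For the upper sweep, we claim the same on any interval starting at zero on which $S_i\ge\theta_b$ for all $b$ and $i\in I_b$.

Let $c'<c$ be consecutive points of the set consisting of $0$, $\infty$ and the values $C_i$. For $u\in[c',c)$, the process $M(u)$ equals an $\mathcal F_{c'}$-measurable factor times
\[
\prod_{i:\,\tT_i>c'}\big\{1+(e^{\lambda W_i(c')}-1)Y_i(u)\big\}.
\]
If $c<\infty$, let $M^\circ(c)$ be the same expression at $u=c$. It accounts for deaths at $c$ but not for transfers at $c$. Given the past, the factors in the product are nonnegative and independent. By \eqref{eq:Y}, each is a supermartingale when $\lambda>0$, and a martingale on the stated interval when $\lambda<0$. It therefore suffices to show that $M(c)\le M^\circ(c)$.

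Let $\mathcal C$ be the set of patients censored at $c$, let $\Delta_j$ be the weight received by patient $j$ at $c$, and let $\Delta B$ be the weight credited. Write $W_i$ for the weights before the transfers, and evaluate all $V_i$ at $c$. Then
\begin{align*}
\log\frac{M(c)}{M^\circ(c)}={}&\lambda\,\Delta B-\sum_{i\in\mathcal C}H(\lambda W_i,V_i)\\
&+\sum_j\Big[H\big(\lambda(W_j+\Delta_j),V_j\big)-H(\lambda W_j,V_j)-\frac{\lambda^2}8\big\{(W_j+\Delta_j)^2-W_j^2\big\}\Big].
\end{align*}
Both inequalities in \eqref{eq:H} now give
\begin{equation}\label{eq:jump}
\log\frac{M(c)}{M^\circ(c)}\le\lambda\Big\{\Delta B+\sum_j\Delta_jV_j-\sum_{i\in\mathcal C}W_iV_i\Big\}.
\end{equation}
In the lower sweep, each share moves from $i$ to some $j$ with $V_j\le V_i$, or is discarded. The expression in braces is then nonpositive. In the upper sweep, each share moves to some $j$ with $V_j\ge V_i$, or is credited with value $1\ge V_i$. The expression is then nonnegative, while $\lambda<0$. This proves the claim.

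\paragraph{Step 3: Choice of the $\theta_b$.}
Fix $z\in\{0,\dots,n\}$. For the lower sweep, suppose that $\{t:\overline\mu(t)\le z\}$ is nonempty. By right-continuity it has a smallest element $t_z$. Take $\theta_b=\max_{i\in I_b}S_i(t_z)$, so that $\sum_b|I_b|\theta_b\le z$. For $t\ge t_z$ all $V_i(t)$ equal one, and $\log M(t)=\lambda N^-(t)-\lambda^2Q^-(t)/8$.

For the upper sweep, suppose that the interval $\mathcal T_z=\{t:\underline\mu(t)\ge z\}$ is nonempty. Take $\theta_b=\inf_{t\in\mathcal T_z}\min_{i\in I_b}S_i(t)$. These are monotone limits, so $\sum_b|I_b|\theta_b\ge z$. Step 2 applies on $\mathcal T_z$. Since $H(a,y)\ge a$ for $a\le0$, we also have $\log M(t)\ge\lambda N^+(t)-\lambda^2Q^+(t)/8$.

In both cases \eqref{eq:M0} gives $\log M(0)\le\lambda z$. By Ville's inequality, with probability at least $1-e^{-\gamma}$,
\begin{equation}\label{eq:ville}
\lambda\{N(t)-z\}-\lambda^2Q(t)/8<\gamma
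\end{equation}
for all $t\ge t_z$ in the lower sweep, or for all $t\in\mathcal T_z$ in the upper sweep.

\paragraph{Step 4: Union bound.}
Apply \eqref{eq:ville} to both sweeps, to every $z$, and to $|\lambda|=\sqrt{8\gamma/q}$ for each power of two $q\in[1,2n^3)$. There are at most $2(n+1)(3\log_2n+2)\le10n^2$ cases. Suppose all of them hold, and fix $t$. Since $1\le Q(t)\le n^3$, some $q$ satisfies $Q(t)\le q<2Q(t)$. For this $q$, inequality \eqref{eq:ville} implies
\[
\operatorname{sign}(\lambda)\{N(t)-z\}<2\gamma/|\lambda|=\sqrt{\gamma q/2}\le\sqrt{\gamma Q(t)} .
\]
Take $z=\lceil\overline\mu(t)\rceil$ for the lower sweep and $z=\lfloor\underline\mu(t)\rfloor$ for the upper sweep. This gives the result conditionally on the $C_i$, and hence unconditionally.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
The preceding proof uses (A2) only to determine the sign in \eqref{eq:jump}. Under the weaker assumption, $i\prec_cj$ implies $V_i\ge e^{-\rho}V_j\ge V_j-\rho$. The right side of \eqref{eq:jump} is thus at most $|\lambda|\rho$ times the weight given away at $c$. Repeating the proof with $M(u)e^{-|\lambda|\rho F_I(u)}$ gives Proposition~\ref{prop:key} for a single pool, with margins $R_I^\pm+\rho F_I^\pm$.

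For a pool below $x$, we have $S(t\mid x)\ge e^{-\rho}\max_IS_i(t)\ge\max_IS_i(t)-\rho$. For a pool above $x$, similarly, $S(t\mid x)\le\min_IS_i(t)+\rho$. The union bound in the next proof completes the argument.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cover}, \ref{thm:width}, \ref{thm:screen} and~\ref{thm:dr}}

Throughout, $\omega=e^{1+4\kappa}$. We use Lemma~\ref{lem} from Appendix~\ref{app:aux}, and the inequalities $r\le\min(n,\gamma,\gamma')$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
There are at most $Kn^2$ pools. Apply Proposition~\ref{prop:key} to each, with failure probability $10n^2e^{-\gamma}=\delta/(Kn^2)$. With probability at least $1-\delta$, we have $L_I(t)\le\max_IS_i(t)$ and $U_I(t)\ge\min_IS_i(t)$ for all $I$ and $t$. By (A2), each pool used in $L(t\mid x)$ has $\max_IS_i(t)\le S(t\mid x)$. Likewise, each pool used in $U(t\mid x)$ has $\min_IS_i(t)\ge S(t\mid x)$.
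\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Write $S=S(t\mid x)$, so that $s_j\le S\le s_{j+1}$. We show that, for every $\ell\ge1$,
\begin{equation}\label{eq:side}
\E\big(U(t\mid x)-S\big)_+\le s_{j+\ell}-S+c_\kappa\sqrt{\gamma/\ell}.
\end{equation}
This is immediate if $j+\ell>n$ or $\ell<\gamma$, because $U\le1$. Otherwise, let $I$ consist of the patients in positions $j+1,\dots,j+\ell$. Since $t$ is listed, $I\in\mathcal I$, and so $U(t\mid x)\le U_I(t)$. Lemma~\ref{lem} and Jensen's inequality give
\[
\E U_I(t)\le s_{j+\ell}+\frac{\kappa\omega r+1}\ell+\omega\sqrt{\gamma/\ell}.
\]
Moreover $U_I(t)\ge0$, and $U_I(t)\ge S$ except with probability at most $1/n^2\le1/\ell$. Hence $\E(U_I(t)-S)_+\le\E U_I(t)-S+1/\ell$. Both $r/\ell$ and $1/\ell$ are at most $\sqrt{\gamma/\ell}$, which proves \eqref{eq:side}.

The same argument with positions $j-\ell+1,\dots,j$, using $L_I\le1$, gives
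\[
\E\big(S-L(t\mid x)\big)_+\le S-s_{j-\ell+1}+c_\kappa\sqrt{\gamma/\ell}.
\]
Adding the two bounds proves \eqref{eq:local}. For $x=X_i$, take $j$ to be the position of patient $i$. By telescoping, $\sum_{j=1}^n(s_{j+\ell}-s_{j-\ell+1})\le2\ell$. The choice $\ell=\lceil n^{2/3}\gamma^{1/3}\rceil$ gives the average bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
\emph{Validity.} As $(t,A)$ varies, the collection of calibration pools and the set of test patients in $A$ take at most $Km^2$ joint values. For each value, apply Proposition~\ref{prop:key} twice, with $n+m$ as the bound on the total size. The first application is to the calibration pools. The second is to the test patients in $A$, as singleton pools with no censoring. It gives
\[
\Big|Z(t,A)-\sum_{j:\,X_{n+j}\in A}S_{n+j}(t)\Big|\le1+\sqrt{\gamma'm}.
\]
The failure probability for each value is at most $20(n+m)^2e^{-\gamma'}=\delta/\{K(n+m)^2\}$, so the total is at most $\delta$.

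The calibration pools are consecutive in $\prec_t$ and have size at most $k$. Their ranges of $S_i(t)$ therefore sum to at most one, and $\overline\mu(t)-\underline\mu(t)\le k$. The sum $\Sigma=\sum_{i\le n:\,X_i\in A}S_i(t)$ lies between $\underline\mu(t)$ and $\overline\mu(t)$. Hence
\[
N^--R^--k\le\Sigma\le N^++R^++k .
\]
By (A2), for each $y\in[0,1]$, the set $\{x\in A:S(t\mid x)>y\}$ is the preimage under $f(t,\cdot)$ of a real interval. Integrating over $y$ gives
\[
\Big|\frac\Sigma n-\frac1m\sum_{j:\,X_{n+j}\in A}S_{n+j}(t)\Big|\le D_t .
\]
The three displays together prove the first claim.

\emph{Accuracy.} There are $J\le n/k+1$ pools, so $Jr\le2\sqrt{nr}$. Also $k\le2\sqrt{nr}$. Lemma~\ref{lem} gives $\E(N^+-N^-)\le k+2J\kappa\omega r$ and $\E R^\pm\le1+\omega\sqrt{\gamma'n}$. Therefore
\[
\E\big[N^+-N^-+R^++R^-+2k\big]\le(8+4\kappa\omega+2\omega)\sqrt{\gamma'n}\le4c_\kappa\sqrt{\gamma'n},
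\]
and $\E(Z^+-Z^-)/m\le\varepsilon-\sqrt{\gamma'/m}$. Finally, $Z^+\ge0$ and $Z^-\le m$. Thus $(Z^+-Z)_++(Z-Z^-)_+$ exceeds $Z^+-Z^-$ by at most $m$, and does so only on the failure event for this $A$. That event has probability at most $(n+m)^{-2}\le\sqrt{\gamma'/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dr}]
Let $\pi=\P(X\in A,T>t)$, and let $\hat\pi$ be the average of the i.i.d.\ variables
\[
\I{X_i\in A,\ \tT_i>t}\min\{w,1/G(t\mid X_i)\}\in[0,w].
\]
Since $\P(\tT>t\mid X)=S(t\mid X)G(t\mid X)$, we have $\E\hat\pi\le\pi$, with equality if $G(t\mid X)\ge1/w$. By Hoeffding's inequality and a union bound over $\mathcal P$, with probability at least $1-2\delta$,
\[
\hat\pi\le\pi+w\zeta/\sqrt n\quad\text{and}\quad Z/m\ge\pi-\zeta/\sqrt m\qquad\text{throughout }\mathcal P .
\]
Because $\P(T=C)=0$, the data determine $\I{C_i\le T_i}$, so Theorem~\ref{thm:cover} applies with the roles exchanged. With probability at least $1-\delta$ we then have $U^C\ge G$ everywhere, and hence $Z^C/m\le\hat\pi-\xi\zeta$. This proves validity.

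The map $y\mapsto\min(w,1/y)$ is nonincreasing and $w^2$-Lipschitz. Consequently,
\[
\frac{Z-Z^C}m\le\Big|\frac Zm-\pi\Big|+|\pi-\hat\pi|+\frac{w^2}n\sum_{i=1}^n\big(U^C(t\mid X_i)-G(t\mid X_i)\big)_++\xi\zeta .
\]
The first two terms have total expectation at most $\xi$. Theorem~\ref{thm:width}, with the roles exchanged, bounds the expectation of the third.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose that two data laws, possibly mixtures over the class, have targets $\theta_0$ and $\theta_1$ and total variation distance at most $\tau$. Under the first law, an honest interval contains both targets with probability at least $1-2\delta-\tau$. Its expected length is then at least $(1-2\delta-\tau)|\theta_0-\theta_1|$. Each part applies this observation.

\paragraph{Part (a).}
Let $T=2t$ with probability $\sigma(X)$, and $T=t$ otherwise. Put $s=\sigma(x)$, and note that $0<\Omega\le1$. For $\ell=\lceil4/\Omega^2\rceil$, the definition of $\Omega$ gives $s_{j+\ell}-s_{j-\ell+1}\ge\Omega/2$. Suppose that $s_{j+\ell}-s\ge\Omega/4$; the other case is symmetric.

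Let $\eta=\Omega/32$. Form an alternative by replacing $\sigma$ with $\max(\sigma,s+\eta)$ at all scores greater than or equal to that of $x$. This preserves (A2). It changes the laws of at most $\ell-1\le4/\Omega^2$ patients, and each Bernoulli parameter moves by at most $\eta$. The new parameters $q$ satisfy $q(1-q)\ge1/8$, so each patient contributes Kullback--Leibler divergence at most $8\eta^2$. The total is at most $1/32$, and Pinsker's inequality gives $\tau\le1/8$.

\paragraph{Part (b).}
Divide $[0,1)$ into $d$ equal cells, and assign to each cell type I or II from Section 2.2 by independent fair coins. Every resulting model has $S(3\mid x)=1/2$ for all $x$. Its censoring hazard is at most $1$ on $(1,2)$ and zero elsewhere on $[0,3]$. Except with probability at most $n^2/d$, the patients occupy distinct cells. Their outcomes are then independent, with the following law: death at $1/2$, uniform censoring on $(1,2)$, death at $5/2$, and death at $4$, with probabilities $1/4$, $1/4$, $1/8$ and $3/8$.

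The same law arises from a model in the class that does not depend on $X$. In it, $T$ equals $1/2$, $5/2$ or $4$ with probabilities $1/4$, $3/16$ and $9/16$. The censoring time is uniform on $(1,2)$ with probability $1/3$, and equals $5$ otherwise. This model has $S(3\mid x)=9/16$. Thus $\tau\le n^2/d$, and we let $d\to\infty$.

\paragraph{Part (c).}
Number the $d$ cells from $0$ to $d-1$, and draw $\nu_0,\dots,\nu_{d-1}$ independently and uniformly from $\{1,\dots,d\}$. For $x$ in cell $l$, put $a(x)=\{l+\nu_l/(d+1)\}/d$, and let $\eta=1/\{2d(d+1)\}$. Let $T=4$ with probability $\theta$, and $T=a(X)$ otherwise. Since $a$ is nondecreasing, (A2) holds, and $S(3\mid x)=\theta$. Consider two versions:
\begin{itemize}
\item $\theta=1/2$, with $C=a(X)-\eta$ with probability $1/3$, and $C=5$ otherwise;
\item $\theta=2/3$, with $C=a(X)+\eta$ with probability $1/2$, and $C=5$ otherwise.
\end{itemize}
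In both versions, death at $a(X)$, censoring, and death at $4$ each have probability $1/3$. Given the cell, and averaging over $\nu_l$, the laws of $a(X)-\eta$ and $a(X)+\eta$ are at total variation distance $1/d$. Accounting for patients who share a cell gives $\tau\le(n+n^2)/d$. Let $d\to\infty$. \qed

\subsection{Auxiliary Results}\label{app:aux}

\begin{lemma}[Size of the weights and of the bias]\label{lem}
Assume (A1)--(A3), and let $\omega=e^{1+4\kappa}$. For any pool $I$ that depends only on the covariates, $\E Q_I^\pm(t)\le|I|\omega^2$, and
\[
\E N_I^-(t)\ge|I|\min_{i\in I}S_i(t)-\kappa\omega r,\qquad\E N_I^+(t)\le|I|\max_{i\in I}S_i(t)+\kappa\omega r .
\]
\end{lemma}

\begin{proof}
Under (A3), almost surely no two censoring times in $[0,t]$ coincide. Let $\mathcal L_u$ be the list of patients $i\in I$ with $T_i>u$ and $C_i\ge u$, sorted by $\prec_u$. If one of them is censored at $u$, her recipients are her nearest neighbors in this list on the relevant side.

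Consider the filtration that reveals all the $T_i$ at time zero and the censoring events as they occur. By (A1), the process $\I{C_i\le u}$ has intensity at most $h(u)\I{C_i\ge u}$ in this filtration. The compensation formula for counting processes \citep[Chapter II]{andersen1993} gives, for nonnegative predictable $\phi_i$ and $v\le t$,
\begin{equation}\label{eq:comp}
\E\sum_{i\in I}\phi_i(C_i)\I{C_i\le v,\ C_i<T_i}\le\int_0^vh(u)\,\E\sum_{i\in\mathcal L_u}\phi_i(u)\,du .
\end{equation}

\paragraph{Step 1: The weights.}
Let $\Phi(u)=\sum_{i\in I}W_i(u)^r$. When patient $i$ sends a share to patient $j$, the sum increases by
\[
(W_j+W_i/r)^r-W_j^r\le\{(1+1/r)^r-1\}\max(W_i,W_j)^r\le2(W_i^r+W_j^r).
\]
The first inequality holds because its left side increases in both weights. Each member of $\mathcal L_u$ has at most $r$ potential recipients and at most $r$ potential senders. Summed over all potential senders, the increase is therefore at most $4r\Phi(u-)$. By \eqref{eq:comp},
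\[
\E\Phi(v)\le|I|+4r\int_0^vh(u)\,\E\Phi(u)\,du .
\]
As $\Phi$ is bounded, Gronwall's inequality gives $\E\Phi(t)\le ne^{4r\kappa}$. Put $W^*=\max_iW_i(t)$. Since $r\ge\log n$,
\[
\{\E(W^*)^r\}^{1/r}\le n^{1/r}e^{4\kappa}\le\omega .
\]
Since $r\ge2$, it follows that $\E W^*\le\omega$ and $\E Q_I(t)\le|I|\,\E(W^*)^2\le|I|\omega^2$.

\paragraph{Step 2: The bias.}
Define $V_i$ by \eqref{eq:V}, now with $\theta=\min_IS_i(t)$ for the lower sweep and $\theta=\max_IS_i(t)$ for the upper sweep. These choices are the reverse of those used for coverage. Let
\[
\Psi(u)=B(u)+\sum_{i\in I:\,\tT_i>u}W_i(u)V_i(u),\qquad\Psi(0)=|I|\theta .
\]
Let $\Lambda$ be the sum of the absolute changes in $\Psi$ caused by transfers up to time $t$. Given the $C_i$, the process $\Psi$ is affine in the $Y_i$ between potential censoring times, with nonnegative coefficients known at the start of each interval.

In the lower sweep, the $Y_i$ are martingales on $[0,t]$ by \eqref{eq:Y}, and $N_I^-(t)\ge\Psi(t)$. Hence $\E N_I^-(t)\ge|I|\theta-\E\Lambda$. In the upper sweep, the $Y_i$ are supermartingales and all $V_i(t)$ equal one, so $N_I^+(t)=\Psi(t)$. Hence $\E N_I^+(t)\le|I|\theta+\E\Lambda$.

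It remains to bound $\E\Lambda$. Let $y_1\ge y_2\ge\dots$ be the values $V_i(u)$ along $\mathcal L_u$. Extend this sequence by ones before its start and by zeros after its end. If the patient in position $l$ is censored at $u$, the absolute change in $\Psi$ is her weight times
\[
\frac1r\sum_{a=1}^r|y_l-y_{l\pm a}|,
\]
with the plus sign for the lower sweep and the minus sign for the upper sweep. The extended sequence is monotone and lies in $[0,1]$, so $\sum_l|y_l-y_{l\pm a}|\le a\le r$. The sum of these changes over $\mathcal L_u$ is therefore at most $rW^*$. By \eqref{eq:comp}, $\E\Lambda\le\kappa r\,\E W^*\le\kappa\omega r$.
\end{proof}

\end{document}
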